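\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\ip}[2]{\left(#1,#2\right)}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}
{\large\bf Boost Factor from Pericenter Annihilation\\ around Primordial Black Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ultracompact minihalos (UCMHs) around primordial black holes (PBHs) strongly enhance the annihilation of weakly interacting massive particles (WIMPs). Current predictions deplete each radius of the halo independently, although the WIMP orbits are almost radial. We treat the nonlinear depletion along the orbits analytically. For $s$-wave annihilation we obtain the exact late-time solution. An $r^{-3/2}$ cusp replaces the annihilation plateau, and the rate exceeds the standard one by $(\Lambda/2.39)^{1/3}$, where $\Lambda$ is the logarithm of the apocenter-to-pericenter ratio plus a constant that we calculate perturbatively. For a 100 GeV thermal WIMP and PBHs between the earth mass and ten solar masses, the boost factor is $(5-6)\times10^{8}$ times the PBH fraction. For $p$-wave annihilation the scaling law itself changes, from $M^{15/13}t^{-10/13}$ to $M^{15/11}t^{-8/11}$. We bound its coefficient from both sides and find a rate 13--21 times the standard one for a solar-mass PBH.
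\end{abstract}

\section{Introduction}

The nature of the dark matter (DM) is unknown, and it may have more than one component. If most of it consists of WIMPs and a fraction $f\ll1$ consists of PBHs, each PBH collects a dense halo in which the WIMPs annihilate efficiently \cite{LB}. Saito and Shirai \cite{SS} proposed these UCMHs as the origin of the boost factor needed for the PAMELA positron excess. They observed that the signal resembles that of a decaying DM, and estimated
\begin{equation}
BF={\cal O}(10^6)\,\Omega_{\rm UCMH}\label{eq:SS}
\end{equation}
from an assumed density profile.

The initial profile has since been calculated from the WIMP orbits \cite{E16,Ad,I}. Except around very light PBHs, it is $\rho_0\propto r^{-9/4}$ in the relevant region. The most complete predictions for the signal are those of Lavalle and Salati \cite{II} and of Lavalle, Poulin and Salati \cite{III}. They describe the loss of WIMPs of mass $m$ by the local formula
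\begin{equation}
\rho(r,t)=\frac{\rho_0(r)}{1+\rho_0(r)/\rho_{\rm a}},\qquad \rho_{\rm a}=\frac{m}{\sv t},\label{eq:local}
\end{equation}
and Ref.~\cite{III} leaves its refinement to future work. Studies of $p$-wave annihilation also rely on a local saturation density \cite{KT,GMW,CSU,Si}.

Eq.~(\ref{eq:local}) is exact for circular orbits. Vasiliev \cite{V} formulated the problem for general orbits and showed that an anisotropy parameter $\beta>-1/2$ leads to a cusp $r^{-(\beta+1/2)}$ (see also Ref.~\cite{ShSh}). For isotropic orbits he found that the flux changes by less than 10\%. Eroshenko \cite{E24} studied the almost radial orbits around a PBH and reported a cusp close to $r^{-0.7}$, which raises the flux by about 30\% \cite{rev}. To our knowledge, the self-consistent rate has not been derived in the radial limit.

This limit is singular. Radial orbits produce a density $\propto r^{-3/2}$ well inside their apocenters, and a particle spends a time $\propto r^{3/2}$ near the radius $r$. Every decade between pericenter and apocenter therefore contributes equally to its $s$-wave annihilation probability. For $p$-wave annihilation the pericenter dominates. Neither effect is contained in Eq.~(\ref{eq:local}).

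In this paper we calculate both effects. The main results are the rates (\ref{eq:swave}) and (\ref{eq:pwave}). The slope $3/2$ of the $s$-wave solution is the $\beta\to1$ end of Vasiliev's relation, and it differs from the slope of Ref.~\cite{E24}. Our tools come from the theory of gradient flows \cite{Br,BE}. The new elements are their application to annihilation and the rates that follow.

Section \ref{sec:rate} derives the annihilation rate per UCMH. Section \ref{sec:boost} converts it into the boost factor, and Section \ref{sec:con} describes the effect on existing constraints. We summarize in Section \ref{sec:sum}.

\section{Annihilation along Orbits in UCMHs}\label{sec:rate}

\subsection{WIMP Orbits in the UCMH}

We adopt the initial condition of Refs.~\cite{E16,I,II}. In the radiation era, a PBH of mass $M$ releases WIMPs from the Hubble flow at the radius $R$ given by $M=(16\pi/3\eta)R^3\rho_{\rm rad}$, with $\eta=1.086$. They start with the cosmological density $\rho_{\rm eq}(R/R_{\rm eq})^{-9/4}$ and with Maxwellian velocities of dispersion $\sigma=\sigma_{\rm eq}(R/R_{\rm eq})^{-3/4}$. Here $R_{\rm eq}$ is the value of $R$ when $\rho_{\rm rad}$ takes its value at matter-radiation equality.

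The ratio $\sigma^2R/GM$ can be written as $(r_*/R)^{1/2}$, which defines $r_*$. For $R\gg r_*$ the WIMPs are cold. The apocenter is then $R$, and the pericenter $q=R^2v_\perp^2/2GM$ is exponentially distributed. The initial mass distribution over orbits is
\begin{equation}
\dd\mu_0=\dd(CR^{3/4})\,e^{-q/\bar q}\,\frac{\dd q}{\bar q},\qquad
\bar q=\sqrt{r_*R},\qquad C=\frac{16\pi}{3}\rho_{\rm eq}R_{\rm eq}^{9/4}.\label{eq:mu}
\end{equation}
We use Eq.~(\ref{eq:mu}) for $R>r_*$ and $0<q<R$. Averaged over time and direction, a unit mass on a Kepler orbit has the density
\begin{equation}
p(r)=\frac{1}{2\pi^2(R+q)\,r\sqrt{(R-r)(r-q)}}\qquad(q<r<R).\label{eq:p}
\end{equation}
For $r\gg r_*$, the initial density $\rho_0=\int p\,\dd\mu_0$ is $Ar^{-9/4}$ with
\begin{equation}
A=\frac{3}{8\pi^2}B(\tfrac34,\tfrac12)\,C=0.09105\,C,
\end{equation}
in agreement with Ref.~\cite{II}.

We first take $\sv$ to be constant, and define $\tau=\sv t/m$ and $\ip{a}{b}=\int ab\,\dd^3r$, with norm $\|a\|$. Let $S$ be the surviving fraction on an orbit. The orbit-averaged Boltzmann equation \cite{V} is $\partial_\tau\ln S=-\ip{p}{\rho}$, that is,
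\begin{equation}
S=e^{-\ip{p}{\psi}},\qquad \psi=\int_0^\tau\rho\,\dd\tau',\qquad \rho=\int S\,p\,\dd\mu_0.\label{eq:boltz}
\end{equation}
The annihilated mass $M_{\rm a}$ and the annihilation rate $\Gamma$ obey
\begin{equation}
M_{\rm a}=F[\psi]\equiv\int\left(1-e^{-\ip{p}{\psi}}\right)\dd\mu_0,\qquad
\frac{\dd M_{\rm a}}{\dd\tau}=\|\rho\|^2,\qquad
\Gamma=\frac{1}{2m}\frac{\dd M_{\rm a}}{\dd t}.\label{eq:F}
\end{equation}
For comparison, Eq.~(\ref{eq:local}) with the same initial density gives
\begin{equation}
M_{\rm loc}=\frac{32\pi^2}{9\sqrt3}A^{4/3}\tau^{1/3}=0.830\,C^{4/3}\tau^{1/3},\qquad
\Gamma_{\rm loc}=\frac{M_{\rm loc}}{6mt}.\label{eq:Mloc}
\end{equation}

\subsection{Bounds on the Depletion}\label{sec:bounds}

Eq.~(\ref{eq:boltz}) says that $\partial_\tau\psi=\delta F/\delta\psi$. Thus $\psi$ is the gradient flow of a concave functional, for which existence of the solution is standard \cite{Br}. The bounds in this subsection hold for any $\mu_0$.

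Let $0\le g\le1$ be a trial surviving fraction, with density $\rho_g=\int gp\,\dd\mu_0$. The function $1-e^{-\phi}$ lies below its tangent at $\phi=-\ln g$. Hence, for every $\chi(r)\ge0$,
\begin{equation}
F[\chi]\le E[g]+\ip{\rho_g}{\chi},\qquad E[g]\equiv\int(1-g+g\ln g)\,\dd\mu_0.\label{eq:tangent}
\end{equation}
Equality holds for $g=S$ and $\chi=\psi$, so that
\begin{equation}
F[\chi]\le M_{\rm a}+\ip{\rho}{\chi-\psi}.\label{eq:concave}
\end{equation}

The density decreases in time at every radius, which gives $\psi\ge\tau\rho$. The last term of Eq.~(\ref{eq:concave}) is therefore at most $\|\rho\|\|\chi\|-\tau\|\rho\|^2\le\|\chi\|^2/4\tau$. On the other hand, the Cauchy--Schwarz inequality gives $\|\psi\|^2\le\tau\int_0^\tau\|\rho\|^2\dd\tau'=\tau M_{\rm a}$. Using $\chi=\psi$ for the upper bound, we obtain
\begin{equation}
\Phi\le M_{\rm a}\le\frac43\Phi,\qquad
\Phi\equiv\sup_{\chi\ge0}\left\{F[\chi]-\frac{\|\chi\|^2}{4\tau}\right\}.\label{eq:sandwich}
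\end{equation}
The lower bound is the continuous-time form of a known estimate for gradient descent \cite{DT}.

We can also control the error of a trial solution, following the idea of Ref.~\cite{BE}. Let $g$ depend on $\tau$, and set $\chi=\int_0^\tau\rho_g\dd\tau'$. Applying Eq.~(\ref{eq:concave}) to $\chi$ and Eq.~(\ref{eq:tangent}) to $\psi$, we find
\begin{equation}
\frac12\frac{\dd}{\dd\tau}\|\psi-\chi\|^2=\ip{\rho-\rho_g}{\psi-\chi}
\le E[g]+\ip{\rho_g}{\chi}-F[\chi]\equiv\Delta.\label{eq:error}
\end{equation}
The right-hand side involves only the trial solution. It vanishes if $g$ solves Eq.~(\ref{eq:boltz}), so the solution is unique.

\subsection{Annihilation Rate: $s$-wave}\label{sec:s}

We now solve Eq.~(\ref{eq:boltz}) at late times. In this subsection, $\simeq$ means that the ratio of the two sides tends to one as $\tau\to\infty$. Let $\Lambda=\frac29\ln(2+\tau/\tau_*)$ with any fixed $\tau_*>0$, and define
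\begin{equation}
R_{\rm a}^{9/4}=\frac{3C\Lambda\tau}{4\pi^{5/2}},\qquad q_{\rm a}=\sqrt{r_*R_{\rm a}},\qquad
\hat M=\sqrt\pi\,CR_{\rm a}^{3/4}=\left(\frac{3C^4\Lambda\tau}{4\pi}\right)^{1/3}.\label{eq:Ra}
\end{equation}
Then $\ell\equiv\ln(R_{\rm a}/q_{\rm a})\simeq\Lambda$. Our trial solution is
\begin{equation}
g=\exp\left[-(R_{\rm a}/R)^{3/2}\right].
\end{equation}

First, we calculate its density. With $R=\xi R_{\rm a}$, Eqs.~(\ref{eq:mu}) and (\ref{eq:p}) give
\begin{gather}
\rho_g=\frac{J\,W(r)}{2\pi^2r^{3/2}},\qquad J=\frac{\sqrt\pi}{2}CR_{\rm a}^{-3/4},\qquad
W=\int_{R>\max(r,r_*)}\frac{H\,\dd P(\xi)}{\sqrt{1-r/R}},\label{eq:rhog}\\
\dd P=\frac{3}{2\sqrt\pi}\,\xi^{-7/4}e^{-\xi^{-3/2}}\dd\xi,\qquad
H=\int_0^r\frac{e^{-q/\bar q}}{(1+q/R)\sqrt{1-q/r}}\frac{\dd q}{\bar q}.
\end{gather}
Here $P$ is a probability distribution and $\bar q=q_{\rm a}\sqrt\xi$. Clearly $H\le2r/\bar q$. Splitting the integral at $q=r/2$ shows that $H\le\sqrt2(1+2/e)$, and that $H\to1$ as $r/\bar q\to\infty$. It follows that
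\begin{equation}
W\le{\rm const}\times\min\left\{r/q_{\rm a},\,1,\,(R_{\rm a}/r)^{3/4}\right\},\qquad
W\to1\quad(q_{\rm a}\ll r\ll R_{\rm a}).
\end{equation}
Overlap integrals are thus dominated by $\int\dd r/r\simeq\Lambda$. For fixed $\tau'/\tau$,
\begin{equation}
\ip{\rho_g(\tau')}{\rho_g(\tau)}\simeq\frac{\Lambda J(\tau')J(\tau)}{\pi^3},\qquad
\|\rho_g\|^2\simeq\frac{\hat M}{3\tau}.\label{eq:overlap}
\end{equation}
Similarly, for an orbit with fixed $R/R_{\rm a}$ and $q/q_{\rm a}$,
\begin{equation}
\ip{p}{\rho_g(\tau')}\ge(1-o(1))\frac{\Lambda J(\tau')}{\pi^3R^{3/2}}.\label{eq:prho}
\end{equation}

Next, we bound the three terms of $\Delta$. Both $\Lambda J$ and $\|\rho_g\|$ vary as $\tau^{-1/3}$ times a power of $\ln\tau$. Their time integrals are therefore asymptotic to $3\tau/2$ times their final values.
\begin{itemize}
\item Integrating Eq.~(\ref{eq:prho}) and using Eq.~(\ref{eq:Ra}) gives $\ip{p}{\chi}\ge(1-o(1))(R_{\rm a}/R)^{3/2}$. Since $\int_0^\infty(1-g)\,\dd(CR^{3/4})=\hat M$, Fatou's lemma gives $F[\chi]\ge(1-o(1))\hat M$.
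\item The integrand of $E$ is nonnegative, so $E[g]\le\hat M-R_{\rm a}^{3/2}J=\hat M/2$.
\item Finally, $\ip{\rho_g}{\chi}\le\|\rho_g\|\int_0^\tau\|\rho_g\|\dd\tau'\simeq\hat M/2$.
\end{itemize}
Hence $\Delta=o(\hat M)$, and Eq.~(\ref{eq:error}) integrates to
\begin{equation}
\|\psi-\chi\|=o\left(\tau\|\rho_g\|\right).\label{eq:close}
\end{equation}
Inserting this in Eq.~(\ref{eq:tangent}) for $F[\psi]$, we obtain $M_{\rm a}\le(1+o(1))\hat M$.

It remains to pass from time-integrated to instantaneous quantities. Fix a small $\epsilon>0$. Since $\rho$ decreases pointwise, Eqs.~(\ref{eq:overlap}) and (\ref{eq:close}) give
\begin{equation}
\ip{\rho}{\rho_g}\ge\frac{\ip{\psi(\tau+\epsilon\tau)-\psi(\tau)}{\rho_g(\tau)}}{\epsilon\tau}
\ge\left(1-{\cal O}(\epsilon)-o(1)\right)\|\rho_g\|^2.\label{eq:low}
\end{equation}
As $\epsilon$ is arbitrary, $\|\rho\|^2\ge(1-o(1))\hat M/3\tau$. Integration gives $M_{\rm a}\ge(1-o(1))\hat M$, and so $M_{\rm a}\simeq\hat M$. Using the monotonicity once more,
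\begin{equation}
\|\rho\|^2\le\frac{M_{\rm a}(\tau)-M_{\rm a}(\tau-\epsilon\tau)}{\epsilon\tau}
\le\left(1+{\cal O}(\epsilon)+o(1)\right)\frac{\hat M}{3\tau}.\label{eq:up}
\end{equation}
Eqs.~(\ref{eq:low}) and (\ref{eq:up}) imply $\|\rho-\rho_g\|=o(\|\rho_g\|)$. We have thus proved that
\begin{equation}
\boxed{\ \Gamma\simeq\frac{1}{6mt}\left(\frac{3C^4\sv t\,\Lambda}{4\pi m}\right)^{1/3}
=\left(\frac{\Lambda}{2.39}\right)^{1/3}\Gamma_{\rm loc}\ }\label{eq:swave}
\end{equation}
and, in the mean-square sense,
\begin{equation}
\rho\simeq\frac{\pi\rho_{\rm a}}{3\Lambda}\left(\frac{R_{\rm a}}{r}\right)^{3/2}\qquad(q_{\rm a}\ll r\ll R_{\rm a}).\label{eq:cusp}
\end{equation}
No plateau forms, and the emission is spread evenly in $\ln r$. The warm region $R\lesssim r_*$ does not affect this result. Any additional component of finite mass can be assigned $g=0$, which adds at most that mass to $\Delta$.

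\subsection{The Constant under the Logarithm}\label{sec:const}

Eq.~(\ref{eq:swave}) fixes $\Lambda$ only to leading order. We obtain the next term by first-order perturbation theory in $1/\Lambda$. Unlike in the previous subsection, we do not prove a bound on the remainder.

Put $w=R^{-3/2}$. For $q,q'\ll R,R'$, we split the overlap integral of two orbits at an intermediate radius $r_1$. The two parts give $\ln(4r_1/|q-q'|)$ and $\ln(4/r_1|R^{-1}-R'^{-1}|)$, so that
\begin{equation}
\ip{p}{p'}=\frac{ww'}{\pi^3}L,\qquad L=\ln\frac{16RR'}{|R-R'||q-q'|}.
\end{equation}
Choose a constant $\Lambda_0=\ell+{\cal O}(1)$, and define a new time $s$ by $\dd s/\dd\tau=\Lambda_0{\cal J}/\pi^3$, where ${\cal J}=\int wS\,\dd\mu_0$. Eq.~(\ref{eq:boltz}) becomes
\begin{equation}
-\ln S=\frac{w}{\Lambda_0}\int_0^s\langle L\rangle_{s'}\,\dd s',
\end{equation}
where the partner orbit is averaged with the weight $w'S\,\dd\mu_0$ at time $s'$. At zeroth order $S=e^{-sw}$ and $s=R_{\rm a}^{3/2}$.

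Let $\bar L(s,s')$ be the zeroth-order average of $L$ over two orbits taken at times $s$ and $s'$, and let ${\cal B}=s^{-1}\int_0^s\bar L(s,s')\dd s'$. To first order in $(L-\Lambda_0)/\Lambda_0$,
\begin{equation}
M_{\rm a}=\sqrt{\pi s}\,C\left(1+\frac{{\cal B}-\Lambda_0}{2\Lambda_0}\right),\qquad
\frac{\dd M_{\rm a}}{\dd\tau}=\frac{{\cal J}^2\bar L(s,s)}{\pi^3}
=\frac{\Lambda_0^2}{\pi^3\bar L(s,s)}\left(\frac{\dd M_{\rm a}}{\dd s}\right)^2.
\end{equation}
Both ${\cal B}$ and $\bar L(s,s)$ equal $\ell$ plus a constant, and $\dd\ell/\dd\ln s=1/3$. When we eliminate $s$, the arbitrary constant $\Lambda_0$ cancels:
\begin{equation}
M_{\rm a}^2\frac{\dd M_{\rm a}}{\dd\tau}=\frac{C^4}{4\pi}\Lambda_1,\qquad
\Lambda_1=2{\cal B}-\bar L(s,s)+\frac23.
\end{equation}
Since $\dd\ell/\dd\ln\tau=2/9$, this integrates to $M_{\rm a}^3=(3C^4\tau/4\pi)(\Lambda_1-2/9)$. The rate then has the form (\ref{eq:swave}) with $\Lambda=\Lambda_1+4/9$.

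We now evaluate the averages. For exponential variables with means $a$ and $b$, the mean of $\ln|q-q'|$ is $(a\ln a+b\ln b)/(a+b)-\gamma_{\rm E}$. The variable $sw$ has a gamma distribution of shape $1/2$, with $\langle\ln sw\rangle=-\gamma_{\rm E}-2\ln2$. Therefore
\begin{gather}
\bar L(s,s')=\ell(s)-\frac16\ln\frac{s}{s'}+\frac{14}{3}\ln2+\frac43\gamma_{\rm E}-\langle U(u)\rangle,\\
U(u)=\ln|2\sinh u|+\frac u2\tanh\frac u2,\qquad u=\frac13\ln\frac{w}{w'}.
\end{gather}
Taking the Fourier transform of the decaying function $U-3|u|/2$, we have
\begin{equation}
U=\frac1\pi\int_0^\infty\left[\frac{3}{k^2}-V(k)\cos ku\right]\dd k,\qquad
V=\frac\pi k\coth\frac{\pi k}{2}+\frac{\pi^2\cosh\pi k}{\sinh^2\pi k}.
\end{equation}
At $s'=s$, $\langle\cos ku\rangle={\rm sech}(\pi k/3)$. Averaging over $s'$ multiplies this by $9/(9+k^2)$. The combination of $\langle U\rangle$ that enters $2{\cal B}-\bar L(s,s)$ is thus
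\begin{equation}
I=\frac1\pi\int_0^\infty\left[\frac{3}{k^2}-\frac{9-k^2}{9+k^2}\,\frac{V(k)}{\cosh(\pi k/3)}\right]\dd k=0.73.
\end{equation}
The integrand is even and analytic for $|{\rm Im}\,k|<1$, so a midpoint sum with step $1/2$ suffices for this accuracy. Collecting the terms,
\begin{equation}
\Lambda=\ell+\frac{14}{3}\ln2+\frac43\gamma_{\rm E}+\frac79-I
=\ln\frac{R_{\rm a}}{q_{\rm a}}+4.05.\label{eq:Lambda}
\end{equation}
The next order changes $\Gamma$ by a relative amount ${\cal O}(\Lambda^{-2})$.

\subsection{Annihilation Rate: $p$-wave}\label{sec:p}

Now let $\sigma v=bv_{\rm rel}^2$, with $c=1$. The annihilation then takes place at $r\sim q\ll R$, and we work to leading order in $q/R$. The orbits there are parabolic, so
\begin{equation}
p=\frac{w}{2\pi^2r\sqrt{r-q}},\qquad \langle v_{\rm rel}^2\rangle=\frac{4GM}{r}.
\end{equation}
The second relation holds because each family of orbits has zero mean velocity. In the same limit, Eq.~(\ref{eq:mu}) extends over all $R,q>0$.

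Eqs.~(\ref{eq:boltz}) and (\ref{eq:F}), and all of Section \ref{sec:bounds}, remain valid if we redefine $\tau=4GMbt/m$ and include a weight $1/r$ in the inner product. The overlap of two orbits is $ww'K/\pi^3$, where
\begin{equation}
K=\int_{\max(q,q')}^\infty\frac{\dd r}{r\sqrt{(r-q)(r-q')}}
=\frac{1}{\sqrt{qq'}}\ln\left|\frac{\sqrt q+\sqrt{q'}}{\sqrt q-\sqrt{q'}}\right|.
\end{equation}
Define $R_p$ and $q_p$ by
\begin{equation}
R_p^{9/4}q_p=\frac{C\tau}{\pi^3},\qquad q_p=\sqrt{r_*R_p}.\label{eq:Rp}
\end{equation}
We measure $R$, $q$, mass and time in units of $R_p$, $q_p$, $CR_p^{3/4}$ and the time of observation. The overlap becomes $ww'K$, the mean pericenter becomes $\sqrt R$, and no parameter remains. By uniqueness,
\begin{equation}
M_{\rm a}=c_p\,CR_p^{3/4}\propto t^{3/11},
\end{equation}
where $c_p$ is a pure number. We bound it in the same units.

For the upper bound, let $\bar p_R$ be the average of $p$ over $q$ at fixed $R$. Polar coordinates in the $(\sqrt q,\sqrt{q'})$ plane give
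\begin{equation}
\|\bar p_R\|^2=\frac{4w^2}{\sqrt R}\int_0^{\pi/4}\ln\cot\theta\,\dd\theta=4{\cal G}R^{-7/2},
\end{equation}
where ${\cal G}=0.91597$ is Catalan's constant. By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}
c_p\le\int_0^\infty\left(1-e^{-\|\bar p_R\|\|\psi\|}\right)\dd(R^{3/4})
=\Gamma_{\rm E}(\tfrac47)\left(4{\cal G}\|\psi\|^2\right)^{3/14},
\end{equation}
with $\Gamma_{\rm E}$ the gamma function. The scaling law gives $\|\rho\|^2=\frac3{11}c_p\tau^{-8/11}$. At $\tau=1$ we therefore have $\|\psi\|^2\le(\int_0^1\|\rho\|\dd\tau)^2=33c_p/49$, and
\begin{equation}
c_p\le\Gamma_{\rm E}(\tfrac47)^{14/11}\left(\frac{132\,{\cal G}}{49}\right)^{3/11}<2.26.
\end{equation}

For the lower bound we use Eq.~(\ref{eq:sandwich}). Take for $\chi$ the density of a family of orbits whose pericenters, weighted by $w$, have the distribution $(h/2\pi)\sqrt{q/(Q-q)}\,\dd q$ on $0<q<Q$. The standard integral
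\begin{equation}
\int_0^1\ln\left|\frac{x+y}{x-y}\right|\frac{y\,\dd y}{\sqrt{1-y^2}}=\pi x\qquad(0<x<1)
\end{equation}
shows that $\ip{p}{\chi}=hw$ for all $q<Q$. Consequently $\|\chi\|^2=h^2Q/4$. Keeping only the orbits with $q<Q$, and using $1-e^{-hw}\le hw$ in the subtracted term,
\begin{equation}
F[\chi]\ge\int_0^\infty\left(1-e^{-Q/\sqrt R}\right)\left(1-e^{-hw}\right)\dd(R^{3/4})
\ge\sqrt\pi\left(\sqrt h-\frac{3h}{4Q^{3/2}}\right).
\end{equation}
With $h=1.3$ and $Q=3.6$, this gives $c_p\ge1.767-0.381>1.38$. The $p$-wave rate is therefore
\begin{equation}
\boxed{\ \Gamma=\frac{3c_pC}{22\,mt}\left(\frac{4GMbt\,C}{\pi^3m\sqrt{r_*}}\right)^{3/11},\qquad 1.38<c_p<2.26.\ }\label{eq:pwave}
\end{equation}
Since $C\propto M^{3/4}$ and $\sqrt{r_*}\propto M^{-1/2}$, the rate scales as $M^{15/11}t^{-8/11}$.

To compare with the local treatment, we insert in Eq.~(\ref{eq:local}) the value $\langle v_{\rm rel}^2\rangle=8GM/5r$ of the undepleted halo. This gives
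\begin{equation}
M_{\rm loc}=\frac{16\pi^2A}{13\sin(3\pi/13)}\left(\frac{2A\tau}{5}\right)^{3/13},
\end{equation}
and hence $\Gamma_{\rm loc}\propto M^{15/13}t^{-10/13}$, whose mass dependence is that of Ref.~\cite{KT}. The ratio of the two rates grows as a power of the elongation of the orbits:
\begin{equation}
\frac{\Gamma}{\Gamma_{\rm loc}}=0.689\,c_p\left(\frac{R_p}{q_p}\right)^{3/13}.\label{eq:pratio}
\end{equation}

\vspace*{.4cm}

We close this section with the limits of the model. We have neglected the self-gravity of the halo and its modification near $R_{\rm eq}$. Both give relative corrections of order $M_{\rm a}/M$, which is below 10\% in the examples of Section \ref{sec:boost}. Newtonian orbits are adequate there, since the typical pericenter exceeds $10^2$ Schwarzschild radii. The constant $C$ carries the uncertainty of the infall model, but the ratios $\Gamma/\Gamma_{\rm loc}$ are only weakly sensitive to it.

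As in Refs.~\cite{E16,I,II}, the angular momentum is thermal and conserved. Density fluctuations can add to it, especially above the earth mass \cite{SS}; related torques are studied in Ref.~\cite{Tol}. If all pericenters are initially larger by a factor $\kappa$, then $\Lambda$ decreases by about $\ln\kappa$ and the $p$-wave rate is multiplied by $\kappa^{-3/11}$. For a solar-mass PBH, $\kappa=100$ lowers the $s$-wave rate by 10\% and the $p$-wave rate by a factor 3.5.

For the $s$-wave there is also a floor that is independent of the shape of the orbits. Jensen's inequality gives $F[\chi]\ge\int\rho_0(1-e^{-\chi})\dd^3r$. We insert this in Eq.~(\ref{eq:sandwich}) and choose $\chi e^\chi=2\tau\rho_0$ at each radius. For any stationary orbits with $\rho_0=Ar^{-9/4}$, the result is
\begin{equation}
M_{\rm a}\ge4\pi\,\Gamma_{\rm E}(\tfrac23)A^{4/3}\left(\frac{9\tau}{8}\right)^{1/3}=0.87\,M_{\rm loc}.
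\end{equation}

\section{Electron/Positron Source and the Boost Factor}\label{sec:boost}

We use the cosmological values of Ref.~\cite{II}: $\rho_{\rm eq}=8.9\times10^{-20}~{\rm g/cm^3}$, $T_{\rm eq}=0.80$ eV and $\Omega_{\rm c}/\Omega_{\rm m}=0.843$. They give
\begin{equation}
R_{\rm eq}=1.07\times10^{17}~{\rm cm}\,(M/M_\odot)^{1/3},\qquad CR_{\rm eq}^{3/4}=0.915\,M.
\end{equation}
For kinetic decoupling at $T_{\rm kd}\sim10$ MeV, we have $\sigma_{\rm eq}^2=(3.91/10.75)^{2/3}T_{\rm eq}^2/mT_{\rm kd}$, where the prefactor is the ratio of entropy degrees of freedom. We write $\hat m$, $\hat T$, $\hat\sigma$, $\hat b$ and $\hat t$ for $m$, $T_{\rm kd}$, $\sv$, $b$ and $t$ in units of 100 GeV, 10 MeV, $3\times10^{-26}~{\rm cm^3s^{-1}}$, $10^{-25}~{\rm cm^3s^{-1}}$ and $4.35\times10^{17}$ s. Then
\begin{equation}
(r_*/R_{\rm eq})^{1/2}=2.4\times10^{-7}\,(M/M_\odot)^{-2/3}(\hat m\hat T)^{-1}.
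\end{equation}
Eqs.~(\ref{eq:swave}), (\ref{eq:Lambda}) and (\ref{eq:pwave}) become
\begin{align}
\Gamma_{s}&=3.5\times10^{29}~{\rm s^{-1}}\,\Lambda^{1/3}\,\frac{M}{M_\oplus}\,\hat m^{-4/3}\hat\sigma^{1/3}\hat t^{-2/3},\\
\Lambda-\frac29\ln\Lambda&=8.1+\frac23\ln\frac{M}{M_\oplus}+\frac79\ln\hat m+\ln\hat T+\frac29\ln(\hat\sigma\hat t),\\
\Gamma_{p}&=7.9\times10^{33}~{\rm s^{-1}}\,c_p\left(\frac{M}{M_\odot}\right)^{15/11}\hat m^{-1}(\hat b\hat T)^{3/11}\hat t^{-8/11}.
\end{align}

Suppose that the UCMHs trace the DM and that many lie within the $e^\pm$ propagation length, as in Ref.~\cite{SS}. The local source term is then $(f\rho_\odot/M)\,\Gamma\,\dd N_{e^\pm}/\dd E$, with $\rho_\odot=0.3~{\rm GeV/cm^3}$. Dividing by the source term of the smooth halo, we obtain the present $s$-wave boost factor
\begin{equation}
BF=\frac{2m^2f\,\Gamma_s}{\sv\rho_\odot M}=2.3\times10^{8}\,f\,\Lambda^{1/3}\left(\frac{\hat m}{\hat\sigma}\right)^{2/3}.\label{eq:BF}
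\end{equation}
This replaces Eq.~(\ref{eq:SS}), which corresponds to $BF\sim3\times10^7f$ for the halo mass $\sim10^2M$ assumed there. Most of that change comes from the improved initial profile \cite{E16,I}. The gain over the current treatment is the ratio $\Gamma/\Gamma_{\rm loc}$ in Table \ref{tab}.

A sharp cutoff $\rho=\min(\rho_0,\rho_{\rm a})$ gives $1.86\,\Gamma_{\rm loc}$ for the $s$-wave. It therefore happens to give the right total rate at $\Lambda\approx15$, although its profile and its dependence on $M$ and $T_{\rm kd}$ are incorrect.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc|cc}
 &\multicolumn{4}{c|}{$s$-wave}&\multicolumn{2}{c}{$p$-wave}\\
$M$&$R_{\rm a}/q_{\rm a}$&$\Lambda$&$\Gamma/\Gamma_{\rm loc}$&$BF/f$&$R_p/q_p$&$\Gamma/\Gamma_{\rm loc}$\\\hline
$M_\oplus$&$9\times10^1$&8.6&1.5&$4.7\times10^8$&--&--\\
$10^3M_\oplus$&$1\times10^4$&13.3&1.8&$5.5\times10^8$&$4\times10^2$&3.8--6.2\\
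$M_\odot$&$5\times10^5$&17.2&1.9&$6.0\times10^8$&$8\times10^4$&13--21\\
$10M_\odot$&$2.5\times10^6$&18.8&2.0&$6.1\times10^8$&$6\times10^5$&21--34
\end{tabular}
\caption{Present-day values with all hatted parameters equal to one. The $p$-wave ranges follow from the bounds on $c_p$. At the earth mass, the condition $q_p\ll R_p$ fails.}\label{tab}
\end{table}

The local source equals that of a decaying DM of mass $2m$ with decay rate $\Gamma_c=2mf\Gamma/M$. Today,
\begin{equation}
\Gamma_c^{-1}=
\begin{cases}
4.8\times10^{19}~{\rm s}\;f^{-1}\Lambda^{-1/3}(\hat m/\hat\sigma)^{1/3}&(s\text{-wave}),\\
7.1\times10^{20}~{\rm s}\;(c_pf)^{-1}(M/M_\odot)^{-4/11}(\hat b\hat T)^{-3/11}&(p\text{-wave}).
\end{cases}\label{eq:life}
\end{equation}
The lifetime $\sim10^{27}~{\rm s}/\hat m$ adopted in Ref.~\cite{SS} for the PAMELA excess thus corresponds to $f\sim2\times10^{-8}\,\hat m^{4/3}\hat\sigma^{-1/3}$ in the $s$-wave case.

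\section{Prospects and Constraints: CMB and Gamma Rays}\label{sec:con}

Limits on $f$ from the cosmic microwave background (CMB) and from diffuse gamma rays scale as $1/\Gamma$. Limits based on Eq.~(\ref{eq:local}) therefore tighten by the factor $\Gamma/\Gamma_{\rm loc}$ at the relevant epoch.

For $s$-wave annihilation, Ref.~\cite{III} finds $\sv\lesssim10^{-30}~{\rm cm^3s^{-1}}\,\hat m\,(f/10^{-6})^{-3}$ from the CMB. Since $\Gamma^3\propto\sv\Lambda$, a limit on the cross section tightens by $\Lambda/2.39$. For a solar-mass PBH at $t\sim10^6$ yr, $\Lambda\approx13-15$ for cross sections between $10^{-30}~{\rm cm^3s^{-1}}$ and the thermal value. The limit on $\sv$ then improves by a factor 5--6, and that on $f$ by about 1.8. The abundance found below Eq.~(\ref{eq:life}) is at or above this limit for $m\gtrsim100$ GeV, so our calculation does not revive the PAMELA interpretation.

For $p$-wave annihilation, we take the gamma-ray bound $\Gamma_c^{-1}\gtrsim10^{28}$ s for the $b\bar b$ channel \cite{AI}, as in Ref.~\cite{KT}. Using the lower bound on $c_p$, Eq.~(\ref{eq:life}) gives
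\begin{equation}
f\lesssim5\times10^{-8}\left(\frac{M}{M_\odot}\right)^{-4/11}(\hat b\hat T)^{-3/11}.
\end{equation}
At one solar mass this is 13 times stronger than the local treatment with the same inputs, and the mass exponent is $-4/11$ instead of $-2/13$. The bound also depends on the kinetic decoupling temperature, which sets the pericenters. These estimates rescale published limits; we have not reanalyzed the data.

\section{Summary and Discussion}\label{sec:sum}

We have calculated the annihilation rate of a PBH-seeded minihalo with the depletion followed along each orbit. For the $s$-wave, Eqs.~(\ref{eq:swave}) and (\ref{eq:cusp}) give the exact late-time solution of the orbit-averaged equation. The rate exceeds the local prediction by a factor that grows without bound in the radial limit, and equals 1.5--2 in our examples. For the $p$-wave, Eq.~(\ref{eq:pwave}) gives new exponents and a rate that is larger by more than an order of magnitude for stellar-mass PBHs.

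The leading logarithm is proved within the model, as are the $p$-wave scaling and bounds in the parabolic limit. The constant in Eq.~(\ref{eq:Lambda}) is perturbative, and $c_p$ is known only to about 25\%. The closed formulas need elongated orbits, which requires $M\gtrsim M_\oplus$ for the $s$-wave and $M\gtrsim10^3M_\oplus$ for the $p$-wave with our benchmark WIMP. They therefore reach only the upper end of the mass range of Ref.~\cite{SS}. For lighter PBHs, Eq.~(\ref{eq:sandwich}) still determines the annihilated mass within a factor $4/3$, but we have not evaluated it there.

\end{document}
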